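\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the instability criterion\\ for dispersive solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Lin's criterion for the linear instability of
solitary waves of BBM, KDV and regularized Boussinesq type equations with
general, possibly nonlocal, dispersion. In each case the growing mode equation
takes the form $u=R_\lambda Ku$, where $K$ is a fixed compact self-adjoint
operator and $R_\lambda$ is a contraction. This reduces the problem, for all
$\lambda>0$ at once, to a determinant of finite size. Its signs near zero and
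at infinity are computed directly, and the intermediate value theorem gives the
growing mode. The same argument covers all three equations.
\end{abstract}

\section{Introduction}

This paper concerns the linear instability of solitary waves in three families
of long wave models.

1. BBM type:
\begin{equation}
\partial_t(1+\M)u+\partial_x\bigl(u+f(u)\bigr)=0.\label{bbm}
\end{equation}

2. KDV type:
\begin{equation}
\partial_tu+\partial_x\bigl(f(u)-\M u\bigr)=0.\label{kdv}
\end{equation}

3. Regularized Boussinesq (RBou) type:
\begin{equation}
\partial_t^2(1+\M)u-\partial_x^2\bigl(u+f(u)\bigr)=0.\label{rbou}
\end{equation}
The operator $\M$ is the Fourier multiplier with symbol $\alpha(k)$. Our
standing assumptions are: i) $f\in C^1$ and $f(0)=f'(0)=0$; ii) $\alpha$ is
real, even, measurable, locally bounded, and comparable to $|k|^m$ for large
$|k|$, where $m\ge1$. Fix $\gamma\ge0$ with $\alpha\ge-\gamma$. The main case is
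$\gamma=0$, and $\gamma>0$ allows the sign-changing symbols of
\cite[Section 5(b)]{Lin}. Function spaces are real, the Fourier transform is
unitary, and $(\cdot,\cdot)$ is the inner product of $L^2(\mathbf R)$.

Let $u_c(x-ct)$ be a solitary wave with $0\ne u_c\in H^m(\mathbf R)$. As is
implicit in \cite{Lin}, the wave lies on a branch $c\mapsto u_c\in H^m$ that is
differentiable at the given speed (see Section 5(a) for how to drop this). Put
$V=f'(u_c)$. The admissible speeds, the operator $\Lo:H^m\to L^2$ and the
momentum $P(c)$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l}
 & \text{speeds} & \Lo & P(c)\\ \hline
\text{BBM} & c>1,\ 1-c^{-1}>\gamma & \M+1-c^{-1}(1+V) & \frac12((1+\M)u_c,u_c)\\
\text{KDV} & c>\gamma & \M+c-V & \frac12(u_c,u_c)\\
\text{RBou} & 1-c^{-2}>\gamma & \M+1-c^{-2}(1+V) & c\,((1+\M)u_c,u_c)
\end{array}
\]
We write $n^-(\Lo)$ for the total multiplicity of the negative eigenvalues of
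$\Lo$.

\begin{theorem}[{Lin \cite[Theorem 1]{Lin}}]\label{main}
Let $u_c$ be a solitary wave of \eqref{bbm}, \eqref{kdv} or \eqref{rbou} with
$\ker\Lo=\operatorname{span}\{u_{cx}\}$. Suppose that either

\textup{(i)} $n^-(\Lo)$ is even and $dP/dc>0$, or

\textup{(ii)} $n^-(\Lo)$ is odd and $dP/dc<0$.

\noindent Then the corresponding linearized equation \eqref{lin-bbm},
\eqref{lin-kdv} or \eqref{lin-rbou} has a solution $e^{\lambda t}u(x)$ with
$\lambda>0$ and $0\ne u\in H^m(\mathbf R)$.
\end{theorem}

We first recall the earlier work. For KDV and BBM type equations with
$n^-(\Lo)=1$, the sign of $dP/dc$ decides orbital stability \cite{BSS,SS}. For
$\M=-\partial_x^2$, Pego and Weinstein \cite{PW} found the growing mode by
comparing the signs of an Evans function near zero and near infinity. Lin
\cite{Lin} proved the general theorem by following the eigenvalues of a family
of unbounded non-self-adjoint operators. His proof locates their essential
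spectrum by commutator estimates and applies the asymptotic perturbation theory
of Vock and Hunziker \cite{VH}. It then uses weighted a priori estimates and
weak limits to expand the eigenvalue near zero, with a separate computation for
each equation.

A second route goes through Hamiltonian index theorems, proved for KDV-like
problems in \cite{KS,Pel} and in great generality by Lin and Zeng \cite{LZ}.
These give more information than Theorem \ref{main}, but they rest on
Pontryagin's invariant subspace theorem and require an energy with finitely
many negative directions. The RBou energy has infinitely many, so this route
does not directly give the whole theorem.

The proof below uses none of these results. It relies on the spectral theorem,
Rellich's theorem, a Neumann series and dominated convergence. Write the
profile equation as $p(c,-i\partial_x)u_c=f(u_c)$. The growing mode equation is
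its linearization with $c$ replaced by the complex speed $c+i\lambda/k$, and in
all three models
\[
|p(c+it,k)|\ge p(c,k)>0\qquad(t\in\mathbf R).
\]
Hence $\lambda$ enters only through a contraction $R_\lambda$, which multiplies
a fixed compact self-adjoint operator $K$. A Neumann series eliminates the
eigenvalues of $K$ in $(-1,1)$, uniformly in $\lambda$. What remains is a finite
determinant $D(\lambda)$. It is positive at infinity, and near zero it has the
sign of $-(-1)^{n^-(\Lo)}dP/dc$.

Several ingredients are borrowed. The continuation in $\lambda$ and the
approximate null vector $u_{cx}-\lambda\partial_cu_c$ are taken from
\cite{PW,Lin}, and Lemma \ref{moving} is a determinant form of Lin's moving
kernel formula. Determinants of Birman--Schwinger operators serve as Evans
functions in \cite{GLM,GLZ}; the expansions at zero in \cite{GLZ} are for
analytic families of trace class or Hilbert--Schmidt operators. The elimination
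is the classical Schur complement. Related reductions, for energies with
finitely many negative directions, include the Krein matrix \cite{Kap}, the
scalar function of Stanislavova and Stefanov \cite{StS}, and the finite
determinant and parity criterion of Cao-Labora, Colombo, Dolce and Ventura
\cite{CCDV}. Our contribution is the factorization $R_\lambda K$, which makes
such a reduction available for all three equations, together with a single
short computation at $\lambda=0$.

Section 2 gives the proof for the BBM type equations, using only three
properties of the symbol $p$. Sections 3 and 4 check these properties for the
RBou and KDV types. Section 5 contains two remarks.

\section{The BBM type equations}

In the frame moving with the wave, the linearization of \eqref{bbm} is
\begin{equation}
(\partial_t-c\partial_x)(1+\M)u+\partial_x(u+Vu)=0.\label{lin-bbm}
\end{equation}
Define
\[
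p(z,k)=z\,(1+\alpha(k))-1 .
\]
We write $p,p',p''$ for $p(z,k)$ and its first two $z$-derivatives at $z=c$,
and use the same letters for the Fourier multipliers with these symbols. The
following properties hold.

\begin{itemize}
\item[(A)] For each $k$, $p(\cdot,k)$ is a real polynomial of degree one or
two. Its coefficients are even in $k$ and bounded by $C(1+|k|^m)$. Moreover,
for some $\delta>0$,
\[
|p(c+it,k)|\ge p(c,k)\ge\delta(1+|k|^m)\qquad(t,k\in\mathbf R).
\]
\item[(B)] The profile equation is $pu_c=f(u_c)$, the operator $\Lo$ is a
positive multiple of $p-V$, and $P=\frac12(p'u_c,u_c)$.
\item[(C)] The function $e^{\lambda t}u(x)$ solves the linearized equation if
$\lambda>0$, $u\in H^m$ and
\begin{equation}
p(c+i\lambda/k,k)\,\hat u(k)=\widehat{Vu}(k)\quad\text{for a.e. }k.\label{mode}
\end{equation}
\end{itemize}

Indeed, the condition on $c$ gives $\inf_kp>0$ and $1+\alpha>0$. Together with
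$\Re p(c+it,k)=p(c,k)$ and the growth of $\alpha$, this gives (A). Integrating
\eqref{bbm} once for a traveling wave gives the profile equation, and
$p-V=c\Lo$, $p'=1+\M$. Finally, since $\lambda-ick=-ik(c+i\lambda/k)$,
multiplying \eqref{mode} by $-ik$ gives the Fourier transform of
\eqref{lin-bbm} for the mode.

\emph{The rest of this section uses the equation only through} (A), (B)
\emph{and} (C).

\subsection{The operators $K$ and $R_\lambda$}

Let $X$ be the space $H^{m/2}(\mathbf R)$ with the inner product
\[
\ip{u}{v}=\int p\,\hat u\,\overline{\hat v}\,dk .
\]
By (A), the associated norm $\|\cdot\|$ is equivalent to the usual one. Norms,
adjoints and orthogonality refer to $X$ from now on. Set $\phi=u_{cx}$ and
$Ku=p^{-1}(Vu)$.

\begin{lemma}\label{lemK}
The operator $K$ is compact and self-adjoint on $X$, and maps $X$ into $H^m$.
We have $\ker(I-K)=\operatorname{span}\{\phi\}$, and $K$ has exactly $n^-(\Lo)$
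eigenvalues in $(1,\infty)$, counted with multiplicity.
\end{lemma}

\begin{proof}
Since $u_c\in H^1$, the function $V$ is continuous and vanishes at infinity. By
Rellich's theorem, $u\mapsto Vu$ is compact from $X$ to $L^2$. Also
$p^{-1}:L^2\to H^m$ is bounded, and $\ip{Ku}{v}=(Vu,v)$ is symmetric. This
proves the first sentence, and shows that $\ker(I-K)=\ker(p-V)=\ker\Lo$.

The expression $\ip{(I-K)u}{u}$ is the quadratic form of the self-adjoint
operator $p-V$ in $L^2$. Consider the largest dimension of a subspace of $X$ on
which it is negative definite. By the spectral theorem for $K$, this is the
number of eigenvalues of $K$ above $1$, which is finite. By the spectral
theorem for $p-V$, it is then $n^-(\Lo)$.
\end{proof}

For real $\lambda$, let $R_\lambda$ be the Fourier multiplier with symbol
$r(\lambda/k,k)$, where
\[
r(t,k)=\frac{p(c,k)}{p(c+it,k)}=\frac1{1+iat-bt^2},\qquad
a=\frac{p'}{p},\quad b=\frac{p''}{2p}.
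\]
By (A), $a$ and $b$ are bounded, real, even functions of $k$. Changing the sign
of $k$ conjugates the symbol, so $R_\lambda$ preserves real functions. Set
$R_\infty=0$.

\begin{lemma}\label{lemR}
\textup{(a)} We have $\|R_\lambda\|\le1$, $R_\lambda^*=R_{-\lambda}$ and
$R_0=I$. The family $R_\lambda$ is strongly continuous on $[0,\infty]$.

\textup{(b)} Let $w=-p^{-1}p'u_c\in X$. As $\lambda\to0$ from either side,
\begin{align}
(I-R_\lambda)\phi&=\lambda w+o(\lambda)\quad\text{in }X,\label{first}\\
\ip{(I-R_\lambda)\phi}{\phi}
&=\lambda^2\bigl(\|w\|^2-\tfrac12(p''u_c,u_c)\bigr)+o(\lambda^2).\label{second}
\end{align}
\end{lemma}

\begin{proof}
By (A), $|r|\le1$, and for each $k$ we have $r\to0$ as $|t|\to\infty$. Also
$r(-t,k)=\overline{r(t,k)}$ and $r(0,k)=1$. Part (a) follows, using dominated
convergence for the continuity.

The derivative $\partial_t^3r$ is a polynomial in $a,b,t,r$, so it is bounded
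for $|t|\le1$. Hence, for such $t$ and uniformly in $k$,
\[
1-r=iat+(a^2-b)t^2+O(|t|^3).
\]
For $|t|\ge1$ we have $|1-r|\le2$. Thus $(1-r)/t$ and $\Re(1-r)/t^2$ are bounded
in $(t,k)$, and they tend to $ia$ and $a^2-b$ as $t\to0$. Now take
$t=\lambda/k$ and use $\hat\phi=ik\hat u_c$. Dominated convergence gives
\[
\frac{(1-r)\hat\phi}{\lambda}=i\,\frac{1-r}{t}\,\hat u_c
\longrightarrow-a\hat u_c=\hat w\quad\text{in }L^2(p\,dk),
\]
and, since the inner product is real,
\[
\frac{\ip{(I-R_\lambda)\phi}{\phi}}{\lambda^2}
=\int\frac{\Re(1-r)}{t^2}\,p\,|\hat u_c|^2dk
\longrightarrow\int(a^2-b)\,p\,|\hat u_c|^2dk .
\]
These are \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Reduction to a determinant}

Set $T_\lambda=I-R_\lambda K$. Let $E$ be the span of the eigenvectors of $K$
whose eigenvalues have modulus at least $1$. It has an orthogonal basis
$e_0=\phi,e_1,\dots,e_N$ of eigenvectors, with $Ke_j=\mu_je_j$ and $\|e_j\|=1$
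for $j\ge1$. By Lemma \ref{lemK}, $\mu_j\ne1$ for $j\ge1$, and
\begin{equation}
\operatorname{sign}\prod_{j=1}^N(1-\mu_j)=(-1)^{n^-(\Lo)}.\label{parity}
\end{equation}
An empty product is understood to be $1$.

Let $\Pi$ be the orthogonal projection onto $E^\perp$. Since $K$ is compact and
self-adjoint, $\|K\Pi\|<1$. Since $\|R_\lambda\|\le1$, the Neumann series
\[
G_\lambda=\sum_{j\ge0}(\Pi R_\lambda K\Pi)^j\,\Pi
\]
converges in norm, uniformly for $\lambda\in[0,\infty]$. So $G_\lambda$ is
uniformly bounded and strongly continuous. It vanishes on $E$ and inverts
$\Pi T_\lambda\Pi$ on $E^\perp$, so
$\Pi T_\lambda G_\lambda=\Pi=G_\lambda T_\lambda\Pi$. Therefore the Schur
complement
\[
S_\lambda=T_\lambda-T_\lambda G_\lambda T_\lambda
\]
satisfies $\Pi S_\lambda=0=S_\lambda\Pi$. Define the real function
\[
D(\lambda)=\det\bigl(\ip{S_\lambda e_j}{e_i}\bigr)_{0\le i,j\le N}.
\]

\begin{lemma}\label{lemD}
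The function $D$ is continuous on $[0,\infty]$, and $D(\infty)>0$. If
$D(\lambda)=0$ for some $\lambda\in(0,\infty)$, then the linearized equation
has a solution $e^{\lambda t}u(x)$ with $0\ne u\in H^m$.
\end{lemma}

\begin{proof}
The families $T_\lambda$ and $G_\lambda$ are bounded and strongly continuous,
so $D$ is continuous. At infinity $T_\infty=I$ and $S_\infty=I-\Pi$, which
gives $D(\infty)=\|\phi\|^2$.

Suppose $D(\lambda)=0$. As $S_\lambda$ maps into $E$, there is a nonzero
$e\in E$ with $S_\lambda e=0$. Put $u=e-G_\lambda T_\lambda e$. Then
$T_\lambda u=S_\lambda e=0$, and $u\ne0$ because
$G_\lambda T_\lambda e\perp e$. Thus $u=R_\lambda Ku\in H^m$. The Fourier
transform of this identity is \eqref{mode}, and (C) applies.
\end{proof}

\subsection{The moving kernel formula and proof of the criterion}

\begin{lemma}\label{moving}
We have
\[
\lim_{\lambda\to0+}\frac{D(\lambda)}{\lambda^2}
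=-\frac{dP}{dc}\,\prod_{j=1}^N(1-\mu_j).
\]
\end{lemma}

The theorem is an immediate consequence.

\begin{proof}[Proof of Theorem \ref{main} (BBM)]
Under either (i) or (ii), the limit in Lemma \ref{moving} is negative, by
\eqref{parity}. So $D(\lambda)<0$ for small $\lambda>0$, while $D(\infty)>0$.
Hence $D$ vanishes at some $\lambda\in(0,\infty)$, and Lemma \ref{lemD}
provides the growing mode.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moving}]
Differentiating the two identities of (B) in $c$ gives
\[
(p-V)\partial_cu_c=-p'u_c,\qquad
\frac{dP}{dc}=\tfrac12(p''u_c,u_c)+(p'u_c,\partial_cu_c).
\]
The first says that $(I-K)\partial_cu_c=w$, and in particular $w\perp\phi$. Let
$v$ be the component of $\partial_cu_c$ orthogonal to $\phi$. Then
\begin{equation}
(I-K)v=w,\qquad\frac{dP}{dc}=\tfrac12(p''u_c,u_c)-\ip{v}{w}.\label{v}
\end{equation}
Put $\phi_\lambda=\phi-\lambda v$. We have $K\phi=\phi$, and
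$T_\lambda v\to(I-K)v=w$ as $\lambda\to0+$. So \eqref{first} gives
\begin{align}
T_\lambda\phi_\lambda&=(I-R_\lambda)\phi-\lambda T_\lambda v=o(\lambda),
\label{right}\\
T_\lambda^*\phi&=K(I-R_{-\lambda})\phi=-\lambda Kw+o(\lambda).\label{left}
\end{align}
By \eqref{second}, \eqref{left} and \eqref{v},
\begin{equation}
\begin{split}
\ip{T_\lambda\phi_\lambda}{\phi}
&=\ip{(I-R_\lambda)\phi}{\phi}-\lambda\ip{v}{T_\lambda^*\phi}\\
&=\lambda^2\bigl(\ip{w+Kv}{w}-\tfrac12(p''u_c,u_c)\bigr)+o(\lambda^2)\\
&=-\lambda^2\,\frac{dP}{dc}+o(\lambda^2).
\end{split}\label{corner}
\end{equation}

Since $S_\lambda\Pi=0$ and $v\perp e_0$, the vector $S_\lambda\phi_\lambda$
differs from $S_\lambda e_0$ by a linear combination of
$S_\lambda e_1,\dots,S_\lambda e_N$. We may therefore replace $S_\lambda e_0$
by $S_\lambda\phi_\lambda$ in the first column without changing $D(\lambda)$.
For $i,j\ge1$, formulas \eqref{right}--\eqref{corner} give the entries of the
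new matrix:
\begin{align*}
\ip{S_\lambda\phi_\lambda}{\phi}
&=\ip{T_\lambda\phi_\lambda}{\phi}
 -\ip{G_\lambda T_\lambda\phi_\lambda}{T_\lambda^*\phi}
 =-\lambda^2\,dP/dc+o(\lambda^2),\\
\ip{S_\lambda\phi_\lambda}{e_i}
&=\ip{(I-T_\lambda G_\lambda)T_\lambda\phi_\lambda}{e_i}=o(\lambda),\\
\ip{S_\lambda e_j}{\phi}
&=\ip{(I-G_\lambda T_\lambda)e_j}{T_\lambda^*\phi}=O(\lambda),\\
\ip{S_\lambda e_j}{e_i}
&=\ip{S_0e_j}{e_i}+o(1)=(1-\mu_j)\delta_{ij}+o(1).
\end{align*}
The last line uses $T_0e_j=(1-\mu_j)e_j$ and $G_0e_j=0$. Dividing the first row
and the first column by $\lambda$, we obtain
\[
\frac{D(\lambda)}{\lambda^2}=\det
\begin{pmatrix}
-dP/dc+o(1)&O(1)\\
o(1)&\operatorname{diag}(1-\mu_j)+o(1)
\end{pmatrix},
\]
which has the stated limit.
\end{proof}

\section{The regularized Boussinesq type equations}

The linearization of \eqref{rbou} in the moving frame is
\begin{equation}
(\partial_t-c\partial_x)^2(1+\M)u-\partial_x^2(u+Vu)=0.\label{lin-rbou}
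\end{equation}
Take $p(z,k)=z^2(1+\alpha(k))-1$. The condition on $c$ gives $\inf_kp>0$ and
$1+\alpha>0$. By the triangle inequality,
\[
|p(c+it,k)|\ge(c^2+t^2)(1+\alpha(k))-1\ge p(c,k),
\]
and (A) follows. Integrating \eqref{rbou} twice for a traveling wave gives
$pu_c=f(u_c)$. Also $p-V=c^2\Lo$ and $p'=2c(1+\M)$, so (B) holds. Multiplying
\eqref{mode} by $(-ik)^2$ gives the Fourier transform of \eqref{lin-rbou} for
the mode, which is (C). Section 2 now proves Theorem \ref{main} for
\eqref{rbou}, for either sign of $c$.

\section{The KDV type equations}

The linearization of \eqref{kdv} in the moving frame is
\begin{equation}
(\partial_t-c\partial_x)u+\partial_x(Vu-\M u)=0.\label{lin-kdv}
\end{equation}
Take $p(z,k)=z+\alpha(k)$. Then $\Re p(c+it,k)=p(c,k)\ge c-\gamma>0$, and (A)
follows. The profile equation is $pu_c=f(u_c)$, with $p-V=\Lo$ and $p'=1$, so
(B) holds. Multiplying \eqref{mode} by $-ik$ gives (C). Section 2 applies once
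more, and the proof of Theorem \ref{main} is complete.

\section{Discussions}

\begin{center}\textit{(a) The hypotheses}\end{center}

The proof needs no smoothness of $\alpha$, no growth condition on $f$, and no
symmetry, positivity or rate of decay of $u_c$. The branch of waves enters only
through \eqref{v}. A solution $v\perp\phi$ of $(I-K)v=w$ always exists by the
Fredholm alternative, because $\ip{w}{\phi}=-(p'u_c,u_{cx})=0$ by the evenness
of $p'$. So Theorem \ref{main} also holds for a single wave, with $dP/dc$ read
as
\[
\tfrac12(p''u_c,u_c)-\bigl((p-V)^{-1}p'u_c,\;p'u_c\bigr).
\]

\begin{center}\textit{(b) Relation to the Evans function}\end{center}

The function $D$ plays the role of an Evans function on the positive real
axis, and Lemma \ref{moving} corresponds to the Pego--Weinstein formula for its
second derivative at zero. Lin \cite[Section 5(c)]{Lin} asked how the parity of
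$n^-(\Lo)$ fits with that formula. For $D$, the parity appears in the factor
\eqref{parity}. In the multisymplectic setting, Burchell and Bridges \cite{BB}
found an analogous factor whose sign is the parity of a Maslov index.

\end{document}
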